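\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\vp}{\varphi}
\newcommand{\wt}[1]{\|#1\|}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}

\begin{document}

\begin{center}
\textbf{Bispecial factors and the undecidability\\ of the inverse problem for factor complexity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bispecial factors give explicit formulas for the factor complexity of many fixed points of morphisms. We prove that no algorithm decides, conversely, whether such a formula is the complexity of a word. This holds for functions of linear growth, over a fixed alphabet, and for arbitrary, recurrent, uniformly recurrent, morphic and primitive morphic words. For the first three classes the problem is $\Sigma^1_1$-complete. Moreover, there is a formula which is the complexity of some word but of no computable word, and recognizing finite initial segments of complexities of recurrent words is NP-complete.
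\end{abstract}

\noindent
{\small\emph{keywords:} factor complexity, bispecial factors, Rauzy graphs, morphic words, undecidability}

\section{Introduction}

There are two basic problems about factor complexity: to compute it for a given word, and to decide whether a given function is the complexity of some word. Bispecial factors are the main tool for the first one, because they determine the second difference of the complexity~\cite{Cas97}. Klouda~\cite{Klo} proved that in a circular non-pushy D0L language they fall into finitely many sequences generated by the morphism. The lengths in each sequence satisfy a linear recurrence, and this leads to explicit piecewise affine formulas.

The second problem, known as the inverse problem, is a long-standing one~\cite{Fer,GMZ2}. Greenfeld, Moreira and Zelmanov~\cite{GMZ} solved it up to asymptotic equivalence: at that precision, monotonicity, submultiplicativity and the Morse--Hedlund bound are the only obstructions. For exact values there are further obstructions, already for linear growth. Cassaigne showed that the first difference is then bounded~\cite{Cas96}, and Heinis that $C(n)/n$ has no limit in $(1,2)$~\cite{Hei}. Exact answers are known in special cases, such as ultimately affine functions~\cite{Cas97} and binary words with increasing gaps~\cite{Ghe}. In this paper we prove that the exact problem has no effective solution, even for the piecewise affine formulas mentioned above.

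After fixing notation, we explain and state the results in Section~\ref{sec:explain}. Section~\ref{sec:roses} collects the tools. In Section~\ref{sec:construction} we encode a game with one counter into a function, and in Section~\ref{sec:rigidity} we show that every word with this complexity contains a winning play. Section~\ref{sec:proof} completes the proof of the main theorem, and Section~\ref{sec:np} treats finite tables of values.

\section{Preliminaries}

An \emph{infinite word} is indexed by $\N$ and a \emph{bi-infinite word} by $\Z$. The empty word is $\epsilon$. An infinite word is \emph{recurrent} if every factor occurs infinitely often, and \emph{uniformly recurrent} if every factor occurs with bounded gaps. A recurrent word has the same factors as some bi-infinite word. A \emph{morphic} word is the image of a fixed point $\vp^\omega(a)$ under a non-erasing morphism. It is \emph{primitive morphic} if $\vp$ is primitive, and then it is uniformly recurrent.

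The \emph{complexity} $C(n)$ of a word is the number of its factors of length $n$, and $s(n)=C(n+1)-C(n)$. For a factor $w$, let $l(w)$, $r(w)$ and $e(w)$ be the numbers of factors $cw$, $wc$ and $cwc'$, where $c,c'$ are letters. The factor is \emph{left special} (LS) if $l(w)\ge2$, \emph{right special} (RS) if $r(w)\ge2$, and \emph{bispecial} if it is both. Its \emph{multiplicity} is $m(w)=e(w)-l(w)-r(w)+1$. Direct counting gives
\begin{equation}\label{eq:ext}
\begin{split}
\textstyle\sum_c\,(l(wc)-1)&=e(w)-r(w)=l(w)-1+m(w),\\
\textstyle\sum_c\,(r(cw)-1)&=e(w)-l(w)=r(w)-1+m(w),
\end{split}
\end{equation}
where the sums run over the extensions of $w$, and Cassaigne's formula
\[
s(n+1)-s(n)=\sum_{|w|=n}m(w).
\]
By~\eqref{eq:ext}, $m(w)\ge1-r(w)$, and $m(w)=0$ if $w$ is not RS. A factor which is not LS also has multiplicity $0$, with at most one exception. Namely, if $wc$ is the shortest prefix of an infinite word that has no left extension, and $l(w)=1$, then $m(w)=-1$. We call such a $w$ the \emph{exceptional prefix}.

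The \emph{Rauzy graph} $\Gamma_n$ has the factors of length $n$ as vertices. Each factor of length $n+1$ is an edge from its prefix to its suffix. We identify longer factors with paths in $\Gamma_n$.

\section{Explaining the main result}\label{sec:explain}

In the Thue--Morse word, the empty word has multiplicity $1$. For every $j\ge0$ there are two factors of length $2\cdot2^j$ with multiplicity $1$ and two of length $3\cdot2^j$ with multiplicity $-1$. All other multiplicities vanish. Hence the second difference of the complexity has the generating series
\[
1+2\sum_{j\ge0}\xi^{2\cdot2^j}-2\sum_{j\ge0}\xi^{3\cdot2^j}.
\]
Formulas of this shape are the inputs of our decision problem.

\begin{dfn}
A function $f:\N\to\Z$ is given in \emph{closed form} if it is given by $f(0)$, $f(1)$ and an identity
\[
\sum_{n\ge0}\bigl(f(n+2)-2f(n+1)+f(n)\bigr)\xi^n=P(\xi)+\sum_{i=1}^{I}m_i\sum_{j\ge0}\xi^{\nu_i(j)},
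\]
where $P\in\Z[\xi]$, $m_i\in\Z$, and each $\nu_i$ is an increasing linear recurrent sequence of natural numbers.
\end{dfn}

To see what such a formula says about a word, suppose that $\Gamma_n$ consists of several cycles through one vertex. Regard the cycles as letters, weighted by their lengths. If these letters are bispecial with nonzero multiplicities, their weights appear as exponents in the series. Prescribing extreme multiplicities forces a similar picture at a larger length, whose letters are words in the old ones, and so on.

A letter with only one left and one right neighbour is not special, so it contributes nothing to the series. We use two such \emph{hidden} letters. Their weights store a counter, which the word can change in several ways without changing its complexity. However, a single word cannot keep both letters hidden at all scales, since they would then be infinitely far apart. Infinitely often a hidden letter must be exchanged for a visible letter of the same weight. In other words, the counter must infinitely often take a value prescribed by $f$.

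\begin{thm}\label{thm:main}
There is an integer $D$ such that the following holds for the functions $f$ in closed form with $f(1)=D$ and $0<f(n+1)-f(n)\le D^2$.
\begin{itemize}
\item[(i)] Deciding whether $f$ is the complexity of an infinite word is $\Sigma^1_1$-complete. The same is true for bi-infinite, for recurrent and for uniformly recurrent words.
\item[(ii)] It is undecidable whether $f$ is the complexity of a morphic word. The same is true for primitive morphic words.
\item[(iii)] Some such $f$ is the complexity of an infinite word, but of no hyperarithmetic infinite word. In particular, it is not the complexity of any computable or morphic word.
\end{itemize}
\end{thm}

The simplest part of the method also applies to finitely many values.

\begin{thm}\label{thm:np}
Given integers $f(1),\dots,f(N)$ in unary, deciding whether some recurrent word has $C(n)=f(n)$ for $1\le n\le N$ is NP-complete.
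\end{thm}

\section{Roses and derived words}\label{sec:roses}

\subsection{Roses}

Let $\ub$ be an infinite or bi-infinite word over $D\ge4$ letters. A \emph{rose} consists of $D$ cycles, the \emph{petals}, which share one vertex, the \emph{centre}, and are otherwise disjoint. A \emph{stem} is a path leading into the rose which $\ub$ traverses once, at its beginning.

\begin{lem}\label{lem:rose}
If $s(n)=D-1$ and $s(n+1)=D(D-1)$, then $\Gamma_n$ is a rose, possibly with a stem if $\ub$ is one-sided. Its centre $h$ satisfies $e(h)=D^2$.
\end{lem}
\begin{proof}
We have $s(n+1)=\sum_{|w|=n}\sum_c(r(cw)-1)\le Ds(n)$. Equality means that every RS factor $w$ of length $n$ has $D$ left extensions $c$, all with $r(cw)=r(w)$. The numbers $l(w)-1$ with $|w|=n$ add up to $D-1$, and at most one of them equals $-1$. So there is a single RS factor $h$, and $e(h)=D^2$.

Thus $\ub$ uses every edge at $h$ at least twice. As no other vertex branches, each edge leaving $h$ starts a cycle through $h$, and each edge entering $h$ ends one. These $D$ cycles end with different edges, so they meet only in $h$. Any other vertex is visited only once, before the rose is entered.
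\end{proof}

Let $1\le\lambda_1\le\dots\le\lambda_{D-1}<\lambda_D$. We say that the complexity \emph{announces} $(\lambda_i)$ at $n$ if $C(n+1)=\sum\lambda_i$, $s(n)=D-1$, $s(n+\lambda_D+1)=D(D-1)$ and
\[
s(n+j)=(D-1)\,\#\{i:\lambda_i\ge j\}\qquad(1\le j\le\lambda_D).
\]

\begin{lem}\label{lem:announce}
If the complexity announces $(\lambda_i)$ at $n$ and $\Gamma_n$ has no stem, then the petals have the lengths $\lambda_i$, and the centre of $\Gamma_{n+\lambda_D}$ is the longest petal.
\end{lem}
\begin{proof}
Let the lengths be $\lambda'_1\le\dots\le\lambda'_D$. The first $j$ edges of a petal spell a factor with $D$ left extensions. Hence $s(n+j)\ge(D-1)\#\{i:\lambda_i'\ge j\}-1$, and so $\lambda_i'\le\lambda_i$ for $i<D$. By Lemma~\ref{lem:rose}, only one factor of length $n+\lambda_D$ has $D$ left extensions, and it is RS. A nonempty proper initial part of a petal is not RS, so $\lambda'_D\le\lambda_D$. Finally, $\sum\lambda_i'=C(n+1)=\sum\lambda_i$, and both claims follow.
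\end{proof}

\subsection{Derived words}

A \emph{weighted word} $\vb$ is either bi-infinite, or infinite with a first letter $o$ that never occurs again. Its other letters have positive integer weights $\wt c$, extended additively to words. Factors containing $o$ have multiplicity $0$ and are omitted from all sums, but $o$ does count as a left extension. Among the other factors, only bispecial ones can have nonzero multiplicity. We put
\[
B(\vb)=\sum_{w\ne\epsilon}m(w)\,\xi^{\wt w}.
\]
If a letter $z$ occurs with bounded gaps, we cut $\vb$ before each $z$ into \emph{blocks}. The \emph{interior} of a block is the block without its first letter. The blocks are the letters of the \emph{derived word} $\vb'$ of Durand~\cite{Dur}. It is again a weighted word, and the initial block is again called $o$. We shall use the condition
\begin{equation}\label{eq:star}
\text{if $w\neq\epsilon$ is $z$-free and $c$ is a letter, then $wzc$ is not LS and $czw$ is not RS.}\tag{$*$}
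\end{equation}

\begin{lem}\label{lem:derive}
If~\eqref{eq:star} holds, then the two-letter factors of $\vb'$ correspond bijectively to the factors $czc'$ of $\vb$. The factors with at least two letters $z$ contribute $\xi^{\wt z}B(\vb')$ to $B(\vb)$.
\end{lem}
\begin{proof}
By~\eqref{eq:star}, a factor $czc'$ determines the block ending just before this $z$ and the block beginning with it. This gives the bijection. It also shows that a nonempty factor of $\vb'$ has the same numbers $l,r,e$ as its expansion in $\vb$ followed by $z$. Any other factor with two letters $z$ has a prefix $wzc$ or a suffix $czw$ as in~\eqref{eq:star}, so it is not bispecial.
\end{proof}

\begin{exa}\label{exa:split}
Let $T(c)$, $c\in\A$, be $D=\#\A$ words without $z$. Suppose that the closed walks $zT(c)z$ together use every edge of the complete directed graph on $\A$, loops included, exactly once. We call the morphism $\vp(c)=zT(c)$ a \emph{splitting}. It multiplies the total weight of the alphabet by $D$.

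If a bi-infinite word $\vb'$ contains all two-letter words, then so does $\vb=\vp(\vb')$. Each two-letter word has a unique position in the walks, so~\eqref{eq:star} holds and
\[
B(\vb)=(D-1)^2\xi^{\wt z}-(D-1)\sum_{c\ne z}\xi^{\wt c}+\xi^{\wt z}B(\vb').
\]
\end{exa}

\section{From programs to words}\label{sec:construction}

A \emph{program} is an infinite sequence of instructions acting on integer registers $\rho_1,\dots,\rho_5$, initially $1,0,0,0,0$. We also put $\rho_0=0$. There are three kinds of instructions:
\[
\rho_i:=\pm\rho_j\pm\rho_{j'}\quad(i\ge1),\qquad\textsf{move }\rho_i,\qquad\textsf{test }\rho_i.
\]
A player keeps a counter $x$, initially $0$. At \textsf{move} $\rho$ the player adds $-\rho$, $0$ or $\rho$ to it. The instruction \textsf{test} $\rho$ \emph{succeeds} if $x=\rho$. A play is \emph{winning} if infinitely many tests succeed.

We attach a function $f$ to each program and each $\tau\in\{0,1\}$. The case $\tau=0$ serves for bi-infinite words and the case $\tau=1$ for one-sided words. The letter $o$ is present only if $\tau=1$. The construction proceeds in \emph{levels} $k=0,1,2,\dots$

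\subsection{Letters and values}

The alphabet $\A$ consists of two letters $z,y$ and of $D-2$ \emph{ordinary} letters. An ordinary letter is either a \emph{blank} or \emph{named}. The blanks form the group $\Z/L\Z$, where $L\ge7^4$ is a sufficiently large even number. The named letters come in pairs $c,\bar c$, with $\bar{\bar c}=c$, and the pairs are represented by
\[
v,\ H_v,\ U_v,\ X_v\ \ (1\le v\le7),\qquad G_i,\ W_i,\ d_i\ \ (i=1,2),\qquad R_0,\dots,R_5 .
\]
The seven letters $v$ are the \emph{markers}. Five of them are also called $p_1,p_2,q_0,q_1,q_2$.

At each level $k\ge1$ an ordinary letter has an integer \emph{value} $t_k(c)$. Blanks have value $0$, and $t_k(\bar c)=-t_k(c)$. The value of a word is the sum of the values of its letters. Let $\alpha_v,\beta_v,\gamma_1,\gamma_2$ be the sixteen numbers $100^0,\dots,100^{15}$, and let $\omega=100^{16}$. From some level $k_0$ on, we put $t_k(v)=\alpha_v$ for even $k$, $t_k(v)=\alpha_v+\beta_v$ for odd $k$, and
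\begin{gather*}
t_k(H_v)=t_{k+1}(v)-t_k(v),\qquad t_k(U_v)=\sum_{v'=1}^7t_{k+1}(v'),\\
t_k(G_i)=\gamma_i,\qquad t_k(R_j)=\omega\rho_j .
\end{gather*}
Here $\rho_j$ is the current content of the register. The program starts at level $k_0+2$. Each instruction occupies four levels, and an assignment takes effect after them. The letters $X_v,W_i,d_i$ have value $0$, with these exceptions:
\begin{itemize}
\item At level $k_0+1$, $d_i$ has value $2\gamma_i$.
\item At the second level of \textsf{move} $\rho$, $X_1$ and $X_2$ have values $\omega\rho$ and $-\omega\rho$.
\item At the second and third levels of \textsf{test} $\rho$, $W_1$ and $W_2$ have values $\gamma_1+\omega\rho$ and $\gamma_2-\omega\rho$. At its third level $d_1$ has value $2\gamma_1+\omega\rho$, and at its fourth level $d_2$ has value $2\gamma_2-\omega\rho$.
\end{itemize}
Apart from those of $U_v$ and $\bar U_v$, every value at level $k+1$ is the sum of the values of two named letters at level $k$.

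At level $1$ we put $t_1(R_1)=1$ and give all other pairs the value $0$. Repeated addition of $\pm1$ leads from this assignment to the one required at level $k_0$. We fix $k_0\ge6$ and the values at the levels $1,\dots,k_0$, independently of the program, so that each value is the sum of two values at the preceding level. Throughout, $|t_k(c)|\le7^k$.

At the levels $k>k_0$ there are also two \emph{hidden} letters $a_1,a_2\notin\A$. For $k\ge k_0+2$ we count them as ordinary letters, and the value of $a_i$ is congruent to $2\gamma_i$ modulo $\omega$.

\begin{lem}\label{lem:values}
At every level $k\ge k_0$, no other letter has the value of a marker, and the following holds for ordinary letters.
\begin{itemize}
\item[(a)] A word of three letters whose value is a multiple of $\omega$ contains at most one marker.
\item[(b)] No letter has a value congruent to $t_{k+1}(v)$ modulo $\omega$.
\item[(c)] A word of seven letters with value $\sum_vt_k(v)$ is a permutation of the markers.
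\item[(d)] If two values add up to $2\gamma_1+2\gamma_2$ modulo $\omega$, then for $i=1,2$ one of them is congruent to $2\gamma_i$ and belongs to $a_i$ or $d_i$.
\end{itemize}
\end{lem}
\begin{proof}
Modulo $\omega$, each value is a combination of the $\alpha_v,\beta_v,\gamma_i$ with coefficients in $[-2,2]$. So all the congruences in question hold coefficient by coefficient. This gives the first claim, (b) and (d). It also gives (a), since no value has $\alpha$-part $-\alpha_v-\alpha_{v'}$.

For (c), count barred letters negatively. If the letters $U_v$ occur $j$ times in total, then each $H_v$ occurs $-j$ times and each marker $1-j$ times. Thus $8|j|+7|1-j|\le7$, and $j=0$.
\end{proof}

\subsection{Morphisms}

The morphism $\vp_k$ sends each letter $c\ne o$ of level $k+1$ to a word $zT(c)$ of level $k$. We always put $T(y)=\epsilon$. The word $T(z)$ is defined last.

\emph{Level $0$.} Identify the ordinary letters with $\Z/(D-2)\Z$, and take the $D-2$ permutations $i,i+1,i-1,i+2,i-2,\dots$ of this set. They are the rows of Williams' Latin square~\cite{Wil}. Every ordered pair of distinct letters is adjacent in exactly one row, and every letter is first in one row and last in one row. Choose a row ending with $c'c$, and move this $c$ to the end of the row ending with $c'$. The longer row is $T(R_1)$ and the shorter is $T(\bar R_1)$. The other rows are assigned to the other ordinary letters.

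\emph{Levels $k\ge1$.} For a blank $i$, the word $T(i)$ consists of the seven blanks $i$, $i+1$, $i+3$, $i+6$, $i+10$, $i+15$, $i+21$. The \emph{standard word} of a named letter $c$ is
\[
g\circ c'\circ c''\circ\bar g ,
\]
where $g,c',c''$ are named and $t_k(c')+t_k(c'')=t_{k+1}(c)$. Each symbol $\circ$, here and below, stands for a different blank. We call $g$ the \emph{frame} of $c$, and the frame of $\bar c$ is then $\bar g$. Every named letter gets a standard word and is its own frame, apart from the following exceptions, which apply when $k\ge k_0$.
\begin{itemize}
\item The words $T(U_v)$ are the rows of a Tuscan square~\cite{GT},
\[
6152437,\ 2635471,\ 5723146,\ 4251673,\ 3621745,\ 1327564,\ 7653412.
\]
Every ordered pair of distinct markers is adjacent exactly once, and every marker is first once and last once. The words $T(\bar U_v)$ are the barred rows.
\item The frame of $X_v$ is $U_v$.
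\item The letters $X_1,\dots,X_7$ are distributed bijectively among the markers, with $X_1,X_2$ going to two of $p_1,q_1,q_2$. Let $X$ be the letter given to a marker. If this marker is $q_1$, $q_2$ or, when $\tau=1$, $q_0$, then its frame is $\bar X$ and
\[
T(q_i)=\bar X\,q_i\circ H_{q_i}F_i,\qquad F_i=q_i\bar q_iX .
\]
Otherwise its frame is $X$. For $p_1$ and $p_2$ we put
\[
T(p_i)=E_iH_{p_i}\circ p_i\,\bar X,\qquad E_i=X\bar p_ip_i .
\]
At the single level $k=k_0$ we take instead $F_i=p_i\bar p_iX$ for $i=1,2$, where $X$ is still the letter given to $q_i$.
\end{itemize}
In all cases, if $c\in\A$ is ordinary, then $T(c)$ has seven letters and value $t_{k+1}(c)$.

For $k\ge k_0$ we put $\vp_k(o)=oF_0$. For $k=k_0$, let $T(a_i)$ be the five-letter word obtained by overlapping $E_i$ and $F_i$ in the letter $p_i$. For $k>k_0$ we put
\[
T(a_i)=E_iM_iF_i,\qquad M_i\in\{a_i,d_i\},
\]
and let $t_{k+1}(a_i)$ be the value of this word. The choice $M_i=d_i$ is called a \emph{renewal}. It is compulsory at level $k_0+1$. Later it is allowed only if $t_k(a_i)=t_k(d_i)$.

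Let $\Delta_k$ be the complete directed graph on $\A$, modified as follows. If $k>k_0$, the loops at $p_i$ and $q_i$ are replaced by the edges $p_ia_i$ and $a_iq_i$, for $i=1,2$. If $k\ge k_0$ and $\tau=1$, the loop at $q_0$ is replaced by the edge $oq_0$.

The walks $zT(c)z$ with $c\in\A\setminus\{z\}$, together with $p_iM_iq_i$ and $oq_0$ when these are present, use no edge of $\Delta_k$ twice. The remaining edges form a graph in which in-degrees equal out-degrees. It is connected, since no edge at $y$ has been used. We let $zT(z)z$ be an Eulerian circuit of it. For $k<k_0$, the morphism $\vp_k$ is a splitting.

\subsection{Weights}

Order $\A$ as $c_1=z,c_2,\dots,c_D$. Let $\psi$ be the $D$-bonacci morphism, given by $c_i\mapsto c_1c_{i+1}$ for $i<D$ and $c_D\mapsto c_1$. For a large $J$, chosen in Lemma~\ref{lem:generic}, we put
\[
\wt c_0=|\psi^J(c)|,\qquad\wt c_{k+1}=\wt{\vp_k(c)}_k .
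\]
The weights of the letters of $\A$ depend neither on the distribution of the $X_v$ nor on the optional renewals. The same is true of the multiset of weights of the $4+\tau$ words $E_i,F_i$.

Let $z_k,y_k,b_k$ be the weights of $z$, $y$ and a blank at level $k$. Let $\eta$ be the weight of the letter moved at level $0$, and $S$ the total weight of the ordinary letters at level $0$. Then
\begin{equation}\label{eq:level1}
y_1=z_0,\qquad b_1=z_0+S,\qquad z_1=z_0+Dy_0+2S .
\end{equation}
For $k\ge1$ we have $y_{k+1}=z_k$ and $b_{k+1}=z_k+7b_k$, and an ordinary letter $c$ weighs $b_k+\eta t_k(c)$. At level $k=k_0+1$ the hidden letters weigh $\frac27y_k+\frac57b_k+\eta t$ with $|t|\le7^k$.

As $L$ is large, for $k\ge1$ the word $T(z)$ contains every letter of $\A\setminus\{z\}$ at least $20$ times. By induction, $z$ is strictly the heaviest letter at each level, and a hidden letter weighs at most $8y_k$. The word $\vp_k(z)$ has at most $D^2$ letters, $D$ of which are $y$. Hence
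\begin{equation}\label{eq:growth}
z_{k+1}\le D^2z_k,\qquad z_{k+2}\ge Dz_k,\qquad z_0>\eta .
\end{equation}

An \emph{admissible letter} of level $k\ge1$ is a letter of $\A$ or, if $k>k_0$, any symbol with weight $b_k+\eta t$ or $\frac27y_k+\frac57b_k+\eta t$, where $t\in\Z$ and $|t|\le7^k$. For $k\ge k_0$, \eqref{eq:growth} gives $7^k\eta\le y_{k-1}$. So at these levels every admissible letter other than $z$ weighs between $y_k$ and $9y_k$.

The weight of a word of admissible letters is formally a combination of $z_k,y_k,b_k,\eta$. We call the four coefficients its \emph{type}. The type determines the length of the word and the number of letters $z$. It also determines whether all its other letters are ordinary and, if so, their total value. At level $0$, the type of a word is its Parikh vector.

\begin{lem}\label{lem:generic}
The exponent $J$ can be chosen, independently of the program, so that for every $k$ two words of level $k$ with the same weight, at most $z_k+z_{k+1}$, have the same type.
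\end{lem}
\begin{proof}
For $k\ge1$ such words have at most $2D^4$ letters, by~\eqref{eq:growth}. For $k\ge k_0+2$, counting the letters of $T(z)$ gives
\[
z_{k+1}=z_k+Dy_k+\bigl((D-7)(D-2)-4-\tau\bigr)b_k+O(\eta).
\]
The values cancel in pairs except for those of $4+\tau$ markers, so the error term does not depend on the program. Thus, up to $O(\eta)$, the positive vector $(z_k,y_k,b_k)$ is multiplied at each step by a fixed primitive matrix. By~\eqref{eq:growth}, $7^k\eta/z_k\to0$. Hence the direction of this vector tends to that of the Perron eigenvector. Both limits are uniform in $J$.

The characteristic polynomial of the matrix is
\[
(x-D)\bigl(x^2+(D-8)x-7\bigr)+(4+\tau)x .
\]
It changes sign on each of $(7-D,8-D)$, $(0,1)$ and $(D-1,D)$. So it has no integer root and is irreducible. The coordinates of the eigenvector are therefore linearly independent over $\mathbb Q$. The coefficients of $z_k,y_k,b_k$ in our types range over a fixed finite set, and the coefficient of $\eta$ is $O(7^k)$. This proves the claim for all $k\ge k_1$, where $k_1$ does not depend on $J$.

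For every $k\ge1$, the numbers $z_k,y_k,b_k,\eta$ are linearly independent rational linear forms in the weights of level $0$. For $k=1$ this follows from~\eqref{eq:level1}. It persists because $y_k$ has a positive coefficient in $z_{k+1}$. These forms do not depend on the program. As $J\to\infty$, the direction of the weights of level $0$ tends to a positive vector with rationally independent coordinates, because $x^D-x^{D-1}-\dots-1$ is irreducible~\cite{Bra}. For the levels $k<k_1$ we need finitely many nonzero rational forms not to vanish, and this holds for large $J$.
\end{proof}

\subsection{The function}

Put $P_k=\emptyset$ for $k<k_0$, $P_{k_0}=\{p_1,p_2\}$, and $P_k=\{p_1,p_2,q_1,q_2\}$ for $k>k_0$. If $\tau=1$, add $q_0$ to $P_k$ for all $k\ge k_0$. Let $\mu_k(z)=(D-1)^2$, let $\mu_k(c)=2-D$ for $c\in P_k$, and let $\mu_k(c)=1-D$ for all other $c\in\A$. For $k\ge k_0$, let $Y_k$ be the sum of $\xi^{\wt w_k}$ over the $4+\tau$ words $w=E_i,F_i$. For $k<k_0$ let $Y_k=0$. The recursion
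\begin{equation}\label{eq:B}
B_k=\sum_{c\in\A}\mu_k(c)\,\xi^{\wt c_k}+\xi^{z_k}(B_{k+1}-Y_k)
\end{equation}
determines power series $B_k$. Put $n_0=\sum_{i<J}|\psi^i(z)|$ and $n_{k+1}=n_k+z_k$. We define $f$ by $f(0)=1$, $f(1)=D$, and by requiring that its second difference have the series
\[
\xi^{n_0}\bigl((D-1)^2+B_0\bigr)-\tau\,\xi^{n_{k_0}+1}.
\]
The first difference of $f$ is $D-1$ up to $n_0$. At $n_k$ it equals $D-1$ for $k\le k_0$ and $D+1$ for $k>k_0$. It then jumps by $(D-1)^2$ and decreases until $n_{k+1}$. So $f$ obeys the bounds in Theorem~\ref{thm:main}. By induction, first on $J$ and then on $k$,
\begin{equation}\label{eq:sum}
f(n_k+1)=\sum_{c\in\A}\wt c_k\qquad(k\le k_0).
\end{equation}

If the program is eventually periodic, then a closed form of $f$ can be computed from it. Indeed, over one period the values of the named letters, together with $z_k,y_k,b_k,n_k$, are transformed by a fixed integer matrix. So the exponents in the series form finitely many increasing linear recurrent sequences.

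\begin{pro}\label{pro:complete}
If the program has a winning play, then $f$ is the complexity of an infinite word, which is uniformly recurrent if $\tau=0$. Suppose moreover that the program and the play are eventually periodic and that all but finitely many tests succeed. Then the word can be chosen morphic, and primitive morphic if $\tau=0$.
\end{pro}
\begin{proof}
At \textsf{move} $\rho$, give $(X_1,X_2)$ to $(q_1,q_2)$, $(p_1,q_1)$ or $(q_2,q_1)$, according as the player adds $\rho$, $0$ or $-\rho$. The values of $a_1$ and $a_2$ are then $2\gamma_1+\omega x$ and $2\gamma_2-\omega x$. Renew both hidden letters during every successful test.

Every image of a letter other than $o$ contains $z$. The word $\vp_k(z)$ contains all of $\A$, and it contains $a_i$ at a renewal. Otherwise $a_i$ occurs in $\vp_k(a_i)$. So for each $k$, and all large $j$, the image under $\vp_k\cdots\vp_{k+j}$ of any letter other than $o$ contains all letters of level $k$ other than $o$.

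For $k\ge k_0$, let $\vb_k$ be the limit of the images of $z$ (if $\tau=0$) or of $o$ (if $\tau=1$) under $\vp_k\cdots\vp_{k+j}$. Then $\vb_k=\vp_k(\vb_{k+1})$, and the two-letter factors of $\vb_k$ are the edges of $\Delta_k$. If $\tau=0$, then $\vb_k$ is uniformly recurrent, so we may count its factors as in a bi-infinite word.

The edges of $zE_i$ and $F_iz$ have two positions in the blocks, and every other edge has one. By the definition of $\Delta_{k+1}$, each of the $D^2$ words $czc'$ arises from exactly one pair of consecutive blocks. So~\eqref{eq:star} holds. The only bispecial factors of length at least two with at most one $z$ are $zE_i$ and $F_iz$, and they have multiplicity $-1$. The letters $c\in\A$ have multiplicity $\mu_k(c)$, and the hidden letters have multiplicity $0$. By Lemma~\ref{lem:derive}, the series $B(\vb_k)$ satisfy~\eqref{eq:B}. Hence $B(\vb_{k_0})=B_{k_0}$.

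Let $\Phi=\psi^J\vp_0\cdots\vp_{k_0-1}$. If a bi-infinite word $\vb$ contains all letters of $\A$, then in $\psi(\vb)$ the empty word has multiplicity $0$. The other bispecial factors are the words $\psi(w)z$ with $w$ bispecial in $\vb$, and multiplicities are preserved. Together with Example~\ref{exa:split}, this shows that $\Phi(\vb_{k_0})$ has complexity $f$ when $\tau=0$. It also shows that, for any $\vb$ containing all two-letter words, $\Phi(\vb)$ has complexity $f$ up to $n_{k_0}+2$. Its graph $\Gamma_{n_{k_0}}$ is a rose with some centre $h$ and with petals $\Phi(c)h$.

For $\tau=1$, let $\Phi(o)$ be the last letter of $\Phi(q_0)$. In $\vb_{k_0}$ the factor $oq_0$ replaces $q_0q_0$, so $\Phi(\vb_{k_0})$ has the same factors of length $n_{k_0}+2$ as $\Phi(\vb)$. The word $\Phi(o)h$ is its exceptional prefix. The bispecial factors longer than $h$ correspond to the nonempty bispecial factors of $\vb_{k_0}$, with the same multiplicities. So the complexity is again $f$.

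Under the additional assumptions the sequence $(\vp_k)$ can be chosen eventually periodic. This gives the last claim.
\end{proof}

\section{From words to plays}\label{sec:rigidity}

In this section $\ub$ is an arbitrary word with complexity $f$. It is bi-infinite if $\tau=0$ and one-sided if $\tau=1$. We show that it follows the construction closely enough to define a play.

\begin{dfn}
Let $k\ge k_0$. A weighted word $\vb$, bi-infinite if $\tau=0$ and one-sided if $\tau=1$, is \emph{$k$-regular} if the following holds.
\begin{itemize}
\item[(i)] Apart from $o$, its letters are those of $\A$, with the weights of level $k$, and, if $k>k_0$, two admissible letters $a_1,a_2$ with $l=r=1$.
\item[(ii)] $B(\vb)=B_k$, and $m(c)=\mu_k(c)$ for $c\in\A$.
\item[(iii)] The letters of $\A\setminus P_k$ have $l=r=D$. Two letters of $P_k$ have $(l,r)=(D,D)$ if $k=k_0$, and $(l,r)=(D-1,D)$ if $k>k_0$. The other letters of $P_k$ have $(l,r)=(D,D-1)$.
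\item[(iv)] If $k=k_0+1$, the weights of $a_1,a_2$ have the form $\frac27y_k+\frac57b_k+\eta t$ and the same sum as in the construction. If $k>k_0+1$, then $a_i$ weighs $b_k+\eta t_k(a_i)$ for some value $t_k(a_i)\equiv2\gamma_i\pmod\omega$.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:start}
For $k\le k_0$, the graph $\Gamma_{n_k}$ of $\ub$ is a rose without a stem, with petals of lengths $\wt c_k$, $c\in\A$. The sequence of petals of $\Gamma_{n_{k_0}}$ traversed by $\ub$ is $k_0$-regular, where $o$ stands for the incomplete first petal if $\tau=1$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:rose} applies at each $n_k$. The words read along the rose in $\Gamma_{n_0}$ include, at each length up to $n_0$, one with $D$ right extensions. So the rose has at least $(D-1)(n_0+1)+1=f(n_0+1)$ edges, and there is no stem. Lemma~\ref{lem:announce} settles the case $k=0$.

Assume the claim for some $k<k_0$. The centre of $\Gamma_{n_{k+1}}$ is bispecial, so it is a product of old petals, of weight $z_k$. By Lemma~\ref{lem:generic} it is the petal $z$. By the same lemma, a closed path at the new centre of length $\lambda=\wt c_{k+1}$ contains $z$ once, so it is a single new petal.

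Delete from $\ub$ the stem of $\Gamma_{n_{k+1}}$, if there is one. This does not change the RS factors of length at least $n_{k+1}$, so it does not change $s(n)$ for $n\ge n_{k+1}$. Now the second difference at $n_{k+1}+\lambda$ comes from the petals of length $\lambda$, each contributing at least $1-D$, and possibly from the exceptional prefix. If $j$ letters other than $z$ have weight $\lambda$, this second difference is at most $j(1-D)+1$. So there are at least $j$ petals of length $\lambda$. Likewise there is a petal of length $z_{k+1}$. This accounts for all $D$ petals, and~\eqref{eq:sum} leaves no room for a stem.

If $\tau=0$, the sequence $\vb$ of petals at level $k_0$ contains all two-letter words. Let $\tau=1$. No factor of length $n_{k_0}+1$ is bispecial, so the second difference $-1$ at this length comes from the exceptional prefix. This prefix is RS, so it is the last edge of some petal $q$. If $c$ is the next petal in $\ub$, then $qc$ never occurs later. Thus $\vb$ begins with $oc$ and contains all two-letter words over $\A$ except $qc$.

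In both cases $B(\vb)=B_{k_0}$. As above, only single letters contribute to it at the weights of letters. We have $m\ge1-D$, and $z$ and the markers have weights of their own. Hence $m=\mu_{k_0}$ on $\A$. Finally, if $\tau=1$, then $r(q)=D-1$ forces $q\in P_{k_0}$.
\end{proof}

\begin{lem}\label{lem:step}
If $\vb$ is $k$-regular, then $z$ occurs with bounded gaps, and the blocks can be named so that $\vb'$ is $(k+1)$-regular. If $k>k_0$, the interior of the new letter $a_i$ is $EM_iF$, where $M_i\in\{a_i,d_i\}$ and the weights of $E,F$ are those of two of the $4+\tau$ terms of $Y_k$. Moreover:
\begin{itemize}
\item[(a)] if $k=k_0+1$, then $M_i=d_i$;
\item[(b)] if $k>k_0+1$, then $t_k(M_i)=t_k(a_i)$;
\item[(c)] if $M_i=a_i$, then $a_i$ occurs nowhere else in the blocks.
\end{itemize}
\end{lem}
\begin{proof}
By~\eqref{eq:ext} and regularity, exactly two RS factors of length two do not end with $z$. They end with markers and have $r=2$. Exactly $2+\tau$ LS factors of length two do not begin with $z$. They begin with markers and have $l=2$. If $k>k_0$, these $4+\tau$ markers are distinct.

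\medskip\noindent\emph{Step 1: short factors.}
Consider the factors of length $2$, $3$ or $4$ with at most one $z$. Divide them into four sets $Q_0,Q_{\rm first},Q_{\rm mid},Q_{\rm last}$, according as $z$ is absent, first, inside or last. Let $m_0,m_{\rm first},m_{\rm mid},m_{\rm last}$ be the sums of their multiplicities.

Up to the exponent $z_k+z_{k+1}$, the terms of $B_k$ come from single letters, from the words $zE_i$ and $F_iz$, and from the words $\vp_k(c)z$. By Lemma~\ref{lem:generic},
\[
m_0=0,\qquad m_{\rm first}+m_{\rm mid}+m_{\rm last}=-(4+\tau).
\]
Let $Q$ be $Q_0\cup Q_{\rm last}$ or $Q_0\cup Q_{\rm last}\cup Q_{\rm mid}$. In both cases $Q$ contains the prefixes of length at least two of its members. Summing~\eqref{eq:ext} over $Q$ gives
\[
\sum_{w\in Q}m(w)=-(2+\tau)+\sum_{w\in Q,\ wc\notin Q}(l(wc)-1).
\]
So $m_{\rm last}$ and $m_{\rm last}+m_{\rm mid}$ are at least $-(2+\tau)$. Symmetrically, $m_{\rm first}$ and $m_{\rm first}+m_{\rm mid}$ are at least $-2$. All four bounds must therefore be equalities.

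Equality for $m_{\rm last}$ means that no right extension of a member of $Q_{\rm last}$, or of a $z$-free factor of length $4$, is LS. Together with the symmetric statement, this gives~\eqref{eq:star}. By~\eqref{eq:ext}, for nonempty $z$-free $w$ we get $m(wz)=1-l(wz)$ and $m(zw)=1-r(zw)$. The factors with a single $z$, placed inside, have multiplicity $0$.

Hence there are exactly two RS factors $zE$ and exactly $2+\tau$ LS factors $Fz$ with $E,F$ nonempty and $z$-free. Each has multiplicity $-1$, so the weights of the words $E,F$ are the exponents of $Y_k$. By Lemma~\ref{lem:generic}, each of these words has three ordinary letters and a value divisible by $\omega$. Each $E$ ends with a marker and each $F$ begins with one. By Lemma~\ref{lem:values}(a), they contain no other marker.

\medskip\noindent\emph{Step 2: the blocks.}
Let $\Lambda$ be the Rauzy graph $\Gamma_2$ of $\vb$ without the edges $czc'$. Its sources are the $D$ vertices $zc$ and the vertex containing $o$. Its sinks are the $D$ vertices $cz$. It has two \emph{forks}, of out-degree two, and $2+\tau$ \emph{junctions}, of in-degree two. All other degrees are at most one.

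A path $zE$ contains no junction, and its only fork is its last vertex. So the two paths $zE$ end at different forks and are the only ways to reach them. Symmetrically, the paths $Fz$ are the only ways to leave the junctions. A cycle would therefore be a whole component of $\Gamma_2$, which is impossible. So $z$ occurs with bounded gaps. Moreover, a maximal path contains at most one fork and at most one junction, and the fork comes strictly first. In particular, no $z$-free factor of length at least two is bispecial. Lemma~\ref{lem:derive} and~\eqref{eq:B} now give $B(\vb')=B_{k+1}$.

Each edge of a path $zE$ or $Fz$ lies on exactly two maximal paths. Each other edge, and each vertex outside these paths, lies on exactly one. A maximal path is determined by its source and, if it meets a fork, by the edge leaving the fork. So all maximal paths occur in $\vb$, and they correspond to the blocks. There are $D+2$ blocks besides $o$.

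Give each edge the weight of its middle letter. A letter $c$ is the middle letter of $e(c)$ edges. It ends $e(c)-l(c)$ of the words $E$ and begins $e(c)-r(c)$ of the words $F$. Therefore
\begin{equation}\label{eq:count}
\sum_{\text{blocks}}\wt{\text{interior}}-\sum_E\wt E-\sum_F\wt F=\sum_{c\ne z,o}(1-m(c))\wt c .
\end{equation}
The same count applies to the blocks of the morphism $\vp_k$.

\medskip\noindent\emph{Step 3: the visible letters of $\vb'$.}
From now on $l,r,e,m$ refer to $\vb'$. Up to $z_k+z_{k+1}$, the weight of a factor of $\vb$ determines its number of letters $z$. So for every $\lambda\le z_{k+1}$, the multiplicities of the blocks of weight $\lambda$ add up to the sum of $\mu_{k+1}(c)$ over the letters $c\in\A$ of that weight.

In particular, some block weighs $z_{k+1}$, and we name it $z$. By Lemma~\ref{lem:generic}, its interior has as many letters as $T(z)$, at least $D^2-8D+9$. The graph $\Lambda$ has $D^2-D+2$ edges, and two maximal paths share at most four. So every other block has fewer than $7D$ interior letters, and it weighs at most $z_k+63Dy_k<z_{k+1}$. Consequently the new $z$ has multiplicity $(D-1)^2$.

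By Lemma~\ref{lem:derive}, the numbers $l$ of the blocks with a given source $zc$ add up to $D$. So do the numbers $r$ of the blocks with a given sink. Hence the new $z$ has $l=r=D$. Over the $D+1$ blocks other than $z$ and $o$ we have
\[
\sum l=D^2-D,\qquad\sum r=D^2-D-\tau,\qquad\sum m=4+\tau-(D-1)^2 .
\]
By~\eqref{eq:ext}, this gives
\begin{equation}\label{eq:slack}
\sum(e-l)=2,\qquad\sum(e-r)=2+\tau,
\end{equation}
and all terms are nonnegative.

Consider a block with the weight of a marker $v\in P_{k+1}$. Its interior has seven ordinary letters and value $t_{k+1}(v)$. By Lemma~\ref{lem:values}(b), it is not of the form $EcF$. So the block is alone at its source or at its sink. Hence $l=D$ or $r=D$, and $(e-l)+(e-r)\ge D-1+m$. If there are $j\ge1$ blocks of this weight, they contribute at least $j(D-1)-(D-2)$ to the two sums in~\eqref{eq:slack}.

There are $4+\tau$ such weights. So each belongs to exactly one block, and this block contributes exactly $1$. Two of these blocks have $(l,r)=(D-1,D)$, and the others have $(l,r)=(D,D-1)$. All remaining blocks in~\eqref{eq:slack} have $l=r=e$.

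Each of the two blocks with $l=D-1$ shares its source with a block having $l=1$, hence $r=1$ and $m=0$. These are the new hidden letters, and their interiors begin with the two words $E$. The other remaining blocks have $l=r=D$ and $m=1-D$. So they can be named by the remaining letters of $\A$, with the correct weights. Each new hidden letter, and also $o$, has $r=1$ and shares its sink with a block having $r=D-1$. Therefore they end with the $2+\tau$ different words $F$.

\medskip\noindent\emph{Step 4: the hidden letters of $\vb'$.}
Let $k=k_0$. By~\eqref{eq:count}, the interiors of the new $a_1,a_2,o$ have the same total weight as in the construction. So they consist of $10+3\tau$ ordinary letters. A word $E$ and a word $F$ overlap in at most one letter. Hence each hidden letter has exactly five interior letters, and the interior of $o$ is a word $F$. Every $F$ weighs $3b_k$ at this level, and (iv) follows.

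Let $k>k_0$. The words $E$ and $F$ have different markers, so they cannot overlap. The interiors of the new hidden letters are $EM_iF$, and that of $o$ is $M_0F$, for some words $M_0,M_1,M_2$. If $\tau=0$, put $M_0=\epsilon$.

By Lemmas~\ref{lem:generic} and~\ref{lem:values}(c), the interiors of the seven blocks $U_v$ are permutations of the markers. Their $42$ two-letter factors are vertices outside the paths $zE$ and $Fz$. So they are distinct and occur in no other block. They exhaust the ordered pairs of distinct markers. It follows that $M_1$ and $M_2$ are nonempty.

Comparing~\eqref{eq:count} with the same count for $\vp_k$, we get
\[
\wt{M_0M_1M_2}=
\begin{cases}\wt{d_1d_2}&\text{if }k=k_0+1,\\ \wt{a_1a_2}&\text{if }k>k_0+1.\end{cases}
\]
By Lemma~\ref{lem:generic}, $M_0$ is empty and $M_1,M_2$ are ordinary letters. By Lemma~\ref{lem:values}(d), we may number the blocks so that $M_i\in\{a_i,d_i\}$ and $t_k(M_i)\equiv2\gamma_i$. This proves (iv).

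At level $k_0+1$ the hidden letters are not ordinary, which gives (a). At later levels at most one of $d_1,d_2$ has a nonzero value. So $M_i=a_i$ for some $i$, and the equality of weights gives (b). Finally, the old letter $a_i$ is the middle letter of a single edge of $\Lambda$. If $M_i=a_i$, this edge lies on a single maximal path, which gives (c).
\end{proof}

\begin{pro}\label{pro:sound}
The program has a winning play whose counter values are computable from the program and the set of factors of $\ub$.
\end{pro}
\begin{proof}
Lemmas~\ref{lem:start} and~\ref{lem:step} give $k$-regular words $\vb_k$ for all $k\ge k_0$, each derived from the previous one. Their letters can be computed from the set of factors of $\ub$. For $k\ge k_0+2$ put
\[
x_1=(t_k(a_1)-2\gamma_1)/\omega,\qquad x_2=(2\gamma_2-t_k(a_2))/\omega .
\]
Both numbers start at $0$. They change only at instructions \textsf{move} $\rho$, and then by $-\rho$, $0$ or $\rho$. So each of them is the counter of a play. Whenever $M_i=d_i$, Lemma~\ref{lem:step}(b) shows that a test succeeds for $x_i$.

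Suppose that neither play is winning. Then $M_1=a_1$ and $M_2=a_2$ from some level $k$ on. Take an occurrence of $a_1$ and an occurrence of $a_2$ in $\vb_k$. By Lemma~\ref{lem:step}(c), they lie in blocks $a_1$ and $a_2$. These are occurrences of $a_1$ and $a_2$ in $\vb_{k+1}$ at a strictly smaller distance. Repeating this gives an infinite decreasing sequence of positive integers, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to simulate computations by eventually periodic programs.

A \emph{queue machine} has finite sets of states and of symbols, both subsets of $\N$ containing $0$, and an initial state $\iota$. It has finitely many transitions $\theta$. Each has an old state, a symbol read, a new state and a word of ten symbols written. The machine may be nondeterministic. At step $n=1,2,\dots$ it reads $w_n$ and writes $w_{10n}\cdots w_{10n+9}$. Initially $w_1=\dots=w_9=0$. The machine is \emph{at rest} at time $N$ if, before step $N$, its state and all of $w_N,\dots,w_{10N-1}$ are $0$.

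\begin{lem}\label{lem:queue}
From a queue machine one can compute an eventually periodic program whose winning plays correspond computably to the runs that are at rest infinitely often. A run that eventually stays at rest, repeating one transition, gives an eventually periodic play in which all but finitely many tests succeed.
\end{lem}
\begin{proof}
Take unknowns $\delta_{n,\theta},\delta'_{n,\theta}\in\{-1,0,1\}$ for $1\le n<N$, and put them equal to $0$ for other $n$. Consider the system
\begin{align*}
\delta_{n,\theta}+\delta'_{n,\theta}=1,\qquad\textstyle\sum_\theta\delta_{n,\theta}&=1&&(1\le n<N),\\
\textstyle\sum_\theta\bigl(\mathrm{old}(\theta)\,\delta_{n,\theta}-\mathrm{new}(\theta)\,\delta_{n-1,\theta}\bigr)&=\iota\cdot[n=1]&&(n\ge1),\\
\textstyle\sum_\theta\bigl(\mathrm{read}(\theta)\,\delta_{n,\theta}-\mathrm{write}_{n\bmod10}(\theta)\,\delta_{\lfloor n/10\rfloor,\theta}\bigr)&=0&&(n\ge1).
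\end{align*}
The first line selects one transition for each step. The other two say that these transitions form a run which is at rest at time $N$.

Number the equations with index $n$ by $i=0,\dots,I-1$. Multiply the $i$th one by $K^{In+i}$ and add them all. Here $K$ exceeds the largest possible absolute difference between the two sides of an equation, so the sum is equivalent to the system. Put $Q=K^I$. The coefficient of an unknown with index $n$ is $\kappa Q^n+\kappa'Q^{10n}$, where the integers $\kappa,\kappa'$ depend on neither $n$ nor $N$. It is nonzero, by the first line. The right-hand side is $\kappa''(Q+\dots+Q^{N-1})$ plus a constant.

The program keeps $1$, $Q^n$, $Q^{10n}$ and the right-hand side in four registers, and uses the fifth as workspace. In its $n$th period it computes the coefficient of each unknown with index $n$, by repeated addition, and issues a \textsf{move} with it. It then updates the registers and tests the right-hand side for $N=n+1$. This test succeeds exactly when the choices made so far describe a run at rest at time $N$.
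\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We attach to a queue machine the program of Lemma~\ref{lem:queue} and then the function $f$ in closed form. We take $\tau=1$ for arbitrary infinite words and for morphic words, and $\tau=0$ for the other classes.

A queue machine can skip the zeros it reads and pad its output with zeros. The nonzero symbols then form an ordinary queue. So it can simulate a Turing machine in the classical way, in successive passes over the queue, separated by a symbol $\#$.

(ii) Given a Turing machine, take a deterministic queue machine that simulates it using nonzero states. If the Turing machine halts, the queue machine erases the queue and stays in state $0$ forever. In this case Proposition~\ref{pro:complete} gives a morphic word with complexity $f$, primitive morphic if $\tau=0$. Otherwise the machine is never at rest, and by Proposition~\ref{pro:sound} there is no such word.

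(i) The problems are clearly in $\Sigma^1_1$. Deciding whether a computable tree $\mathcal T\subseteq\N^*$ has an infinite branch is $\Sigma^1_1$-complete~\cite[Ch.~16]{Rog}. Say that $N$ \emph{codes} the node $(j_1,\dots,j_m)$ if its decimal expansion, with the leading digit and all zeros deleted, is $1^{j_1}2\cdots1^{j_m}2$. Thus $1$ codes the root.

Our machine has $\iota=0$, so it is at rest at time $1$. When it is at rest at time $N$, it writes $\#$ at position $10N$. It then writes one nonzero symbol for each of the $9N-1$ zeros that it reads before reaching $\#$. The queue now determines $N$, and the machine checks whether $N$ codes a node of $\mathcal T$. If not, it never enters state $0$ again. If so, it erases everything except $\#$. During these passes, a symbol $\#$ read at time $n$ is rewritten at position $10n$.

Next, for a nondeterministically chosen number $j+1\ge1$ of passes, the machine rewrites $\#$ at position $10n+1$. The next time it reads $\#$, it erases it and enters state $0$. It is now at rest at a time whose digits are those of $N$, followed by zeros and by $1^j2$. This time codes the $j$th child of the node coded by $N$.

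So the runs that are at rest infinitely often correspond computably to the infinite branches of $\mathcal T$. Propositions~\ref{pro:complete} and~\ref{pro:sound} give (i).

(iii) By a theorem of Kleene, some computable tree has infinite branches but no hyperarithmetic one~\cite[Ch.~16]{Rog}. Take the corresponding $f$ with $\tau=1$. It is the complexity of an infinite word. By Proposition~\ref{pro:sound}, the set of factors of any such word computes a branch. This set is arithmetical in the word, so the word is not hyperarithmetic.
\end{proof}

\section{Finite tables of values}\label{sec:np}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The problem is in NP: guess the factors of length $N$, check that their Rauzy graph is strongly connected, and count the shorter factors.

For hardness we use Numerical Matching with Target Sums, which is NP-complete for unary input~\cite[SP17]{GJ}. We are given positive integers $x_i,x_i',\sigma_i$, $1\le i\le I$, with $\sum\sigma_i=\sum(x_i+x_i')$. The question is whether the $x_i$ can be paired with the $x'_i$ so that the sums are the $\sigma_i$. Let $K$ exceed twice the largest of these numbers.

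Take \emph{heavy} letters $\mathsf a_i,\mathsf b_i,\mathsf c_i$ and $\mathsf g$, with weights $K+x_i$, $10K+x_i'$, $100K$ and $1000K$. Let $L$ be their total weight. Add $L$ blanks of weight $3$, a letter $y$ of weight $1$, and a letter $z$. Let $D$ be the number of letters, and choose the weight of $z$ so that the total weight is $D^2+D-1$. Then $z$ is the heaviest letter. Call this list of weights $\lambda$.

A second list $\lambda'$ is obtained by adding $\wt z$ to each of the numbers
\[
0,\quad1,\quad3\ \ (L\text{ times}),\quad11K+\sigma_i,\quad110K+x_i',\quad101K+x_i ,
\]
and appending a last entry which makes $\sum\lambda'=D\sum\lambda$. This entry is the largest. Our table has $f(1)=D$ and announces $\lambda$ at $2$ and $\lambda'$ at $2+\wt z$. It has polynomial size.

Suppose that a recurrent word has this table. By Lemma~\ref{lem:announce}, it is a sequence of petals with weights $\lambda$, whose blocks with respect to $z$ have weights $\lambda'$. The blocks form a rose, so their interiors have distinct first letters and distinct last letters. The interiors of weights $1$ and $3$ are therefore the letter $y$ and the $L$ blanks. Only the heaviest interior can contain $\mathsf g$.

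So each of the letters $\mathsf a_i,\mathsf b_i,\mathsf c_i$ is first in one, and last in one, of the $3I$ remaining nonempty interiors. None of these has the weight of a single letter. Comparing total weights shows that each has exactly two letters. Those of weights $101K+x_i$ and $110K+x'_i$ use one copy of each of the multisets $\{x_i\}$ and $\{x'_i\}$. Those of weights $11K+\sigma_i$ pair up the other copies, and this solves the instance.

Conversely, let a permutation $\pi$ solve the instance. Let $\vp_1$ be a splitting with the interiors $\epsilon$, $y$, the single blanks, $\mathsf a_i\mathsf b_{\pi(i)}$, $\mathsf b_i\mathsf c_i$ and $\mathsf c_i\mathsf a_i$. Its last walk is an Eulerian circuit of the remaining edges, which are connected through $\mathsf g$.

Define another splitting by $T(y)=\epsilon$, by $T(c)=c$ for blanks, and by $T(c)=c\circ\dots\circ c$ for heavy letters. Here $\wt c-4$ blanks are inserted, and no blank is inserted twice. The word $T(z)$ again takes the remaining edges. Put $\vp_0(y)=z$ and $\vp_0(c)=zzT(c)$ for $c\ne y$.

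Let $\vb$ be a recurrent word containing all two-letter words. The graph $\Gamma_2$ of $\vp_0\vp_1(\vb)$ is a rose with centre $zz$ and petal lengths $\lambda$, and the sequence of petals is $\vp_1(\vb)$. By Example~\ref{exa:split}, this word has the prescribed table.
\end{proof}

\section{Conclusion}

Up to asymptotic equivalence, complexity functions are characterized by three elementary conditions~\cite{GMZ}. Their exact values admit no such description. By Theorem~\ref{thm:main}, no condition on $f$ expressible in first-order arithmetic characterizes them, even among piecewise affine functions with bounded slopes and linear recurrent breakpoints.

Our alphabet is fixed but large, and we do not know whether two letters suffice. The proof also leaves open three variants of the decision problem:
\begin{enumerate}
\item the first difference of $f$ is required to be an automatic sequence;
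\item the word is required to be a fixed point of a morphism, rather than an image of one;
\item arbitrary, not necessarily transitive, subshifts are allowed in place of words.
\end{enumerate}

\end{document}
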